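\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\expr}[1]{\left( #1 \right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the first passage time formula]{A short proof of the first passage time formula for subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

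\begin{abstract}
Let $X_t$ be a L\'evy process with exponent $\psi(\xi^2)$, where $\psi$ is a complete Bernstein function, and let $\tau_x$ be its first passage time over $x > 0$. Kwa\'snicki, Ma{\l}ecki and Ryznar expressed $\pr(\tau_x > t)$ and its $t$-derivatives as integrals of generalised eigenfunctions, under a regularity condition and a growth condition on $\psi$. We give a short proof of their theorem, starting from the Baxter--Donsker formula. Their estimates of the eigenfunctions and of the phase shift are replaced by one observation: each eigenfunction is the convolution of a cosine with a positive measure. The regularity condition is not needed. As a complement, we remove the growth condition too, at the price of an improper integral.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article gives a simpler proof of the main theorem of Kwa\'snicki, Ma{\l}ecki and Ryznar~\cite{kmr:fpt}. That theorem concerns a symmetric L\'evy process $X_t$ with completely monotone jumps, started at $0$, and it provides an explicit formula for the law of the first passage time
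\[
 \tau_x = \inf \{ t \ge 0 : X_t \ge x \} , \qquad x > 0 .
\]

The starting point is the classical result of Baxter and Donsker (Theorem~1 in~\cite{bd}): if $X_t$ is a symmetric L\'evy process with L\'evy--Khintchine exponent $\Psi$, then for $\xi, z > 0$,
\begin{equation}
\label{eq:bd}
 \int_0^\infty \!\! \int_0^\infty e^{-\xi x - z t} \pr(\tau_x > t) \, dx \, dt = \frac{1}{\xi z} \exp\expr{-\frac{1}{\pi} \int_0^\infty \frac{\xi \log(1 + \Psi(\zeta) / z)}{\xi^2 + \zeta^2} \, d\zeta} .
\end{equation}
For a long time the law itself was known only for isolated examples, such as the Brownian motion and the Cauchy process~\cite{darling}. For increasing $\Psi$, the transform in $t$ was inverted in~\cite{kmr:sup}. The transform in $x$ was inverted in~\cite{kmr:fpt}, by means of the eigenfunctions found by Kwa\'snicki~\cite{k:half}. We work in the setting of the last two papers.

\begin{assumption}
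\label{asmp}
The L\'evy--Khintchine exponent of $X_t$ is $\Psi(\xi) = \psi(\xi^2)$, where $\psi$ is a non-zero complete Bernstein function with $\psi(0^+) = 0$. Bounded $\psi$, which correspond to compound Poisson processes, are allowed.
\end{assumption}

For $\lambda, \xi > 0$ we write
\begin{equation}
\label{eq:h}
 h_\lambda(z) = \frac{\psi'(\lambda^2) (z - \lambda^2)}{\psi(z) - \psi(\lambda^2)} \, , \qquad H_\lambda(\xi) = \exp\expr{\frac{1}{\pi} \int_0^\infty \frac{\xi \log h_\lambda(\zeta^2)}{\xi^2 + \zeta^2} \, d\zeta} ,
\end{equation}
with $h_\lambda(\lambda^2) = 1$. As in~\cite{k:half, kmr:fpt}, $F_\lambda$ is the bounded continuous function on $(0, \infty)$ with Laplace transform
\begin{equation}
\label{eq:lf}
 \laplace F_\lambda(\xi) = \frac{\lambda}{\lambda^2 + \xi^2} \, H_\lambda(\xi) , \qquad \xi > 0 .
\end{equation}
Its existence is proved below. By~\cite{k:half}, it is a generalised eigenfunction for $X_t$ killed on leaving $(0, \infty)$, but we do not use this fact. The main theorem of~\cite{kmr:fpt} (Theorem~1.6; we follow the numbering of the arXiv version) has two hypotheses, the regularity condition
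\begin{equation}
\label{eq:a1}
 \sup_{\xi > 0} \frac{\xi |\psi''(\xi)|}{\psi'(\xi)} < 2
\end{equation}
and the growth condition
\begin{equation}
\label{eq:a2}
 \int_1^\infty \sqrt{\frac{\psi'(\lambda^2)}{\psi(\lambda^2)}} \, e^{-t_0 \psi(\lambda^2)} d\lambda < \infty .
\end{equation}
We obtain the same conclusion from the second one alone.

\begin{theorem}
\label{th:fpt}
Suppose that~\eqref{eq:a2} holds for some $t_0 > 0$. Let $n \ge 0$, $x > 0$ and $t > t_0$, with $t = t_0$ also allowed when $n = 0$. Then
\begin{equation}
\label{eq:fpt}
 (-1)^n \, \frac{d^n}{dt^n} \, \pr(\tau_x > t) = \frac{2}{\pi} \int_0^\infty \sqrt{\frac{\psi'(\lambda^2)}{\psi(\lambda^2)}} \, (\psi(\lambda^2))^n e^{-t \psi(\lambda^2)} F_\lambda(x) \, d\lambda ,
\end{equation}
and the integral converges absolutely.
\end{theorem}

Once~\eqref{eq:bd} has been inverted in $t$, formula~\eqref{eq:fpt} follows by exchanging the integral in $\lambda$ with the Laplace transform in $x$. The difficulty is to justify this near $\lambda = 0$, where the square root in~\eqref{eq:fpt} is not integrable. In~\cite{kmr:fpt} this is done by bounding $F_\lambda$ on an initial interval on which it increases (Lemma~5.2 there), using estimates of Wiener--Hopf factors and of inverse Laplace transforms. That interval has length $(\pi/2 - \thet_\lambda) / \lambda$, where $\thet_\lambda$ is the phase shift of $F_\lambda$. One therefore has to keep $\thet_\lambda$ away from $\pi/2$, which takes condition~\eqref{eq:a1} and a comparison with power functions (Propositions~2.10 and~4.1--4.3 there). A singular integral in $\lambda$ is then estimated directly.

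All these steps can be omitted. We read~\eqref{eq:lf} as the product of $\lambda \xi / (\lambda^2 + \xi^2)$, the Laplace transform of $\lambda \cos(\lambda x)$, and $H_\lambda(\xi) / \xi$, the Laplace transform of a \emph{positive} measure. Bounding the cosine by $1$ gives
\[
 |F_\lambda(x)| \le (1 + \lambda^2) \, e^x \laplace F_\lambda(1) .
\]
The right-hand side need not be estimated at all: its integrability near $\lambda = 0$, with the weight of~\eqref{eq:fpt}, is part of the very identity that we want to invert.

\begin{remark}
Besides standard real and complex analysis, the proof uses only~\eqref{eq:bd} and the textbook properties of complete Bernstein functions listed in Proposition~\ref{prop:cbf}. In particular, we prove what we need of the two theorems that~\cite{kmr:fpt} imports from~\cite{k:half} and~\cite{kmr:sup}. These parts are shortened versions of known arguments, and their sources are named where they appear. The new ingredient is the above inequality, together with its use as a majorant.\qed
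\end{remark}

\begin{remark}
For $n = 0, 1$, formula~\eqref{eq:fpt} was first derived in~\cite{k:half} from the $L^2$ eigenfunction expansion, assuming that the upper limits of $\xi |\psi''(\xi)| / \psi'(\xi)$ at $0$ and at $\infty$ are less than $1$. A version for non-symmetric processes, under different hypotheses, is proved in~\cite{k:sup} by contour deformation. Chaumont and Ma{\l}ecki~\cite{cm} found a similar formula for the entrance law of excursions. There the weight is integrable at $0$, so the difficulty described above does not arise.\qed
\end{remark}

A short additional argument disposes of~\eqref{eq:a2} as well. It plays no role in the proof of Theorem~\ref{th:fpt}.

\begin{theorem}
\label{th:improper}
Under Assumption~\ref{asmp} alone, \eqref{eq:fpt} holds for all $n \ge 0$ and $t, x > 0$, if the integral is understood as the limit of integrals over $(0, R)$ as $R \to \infty$.
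\end{theorem}

The article is arranged as follows. Section~\ref{sec:pre} recalls the standard facts we use. In Section~\ref{sec:flambda} we construct and bound $F_\lambda$, and in Section~\ref{sec:fpt} we prove Theorem~\ref{th:fpt}. Theorem~\ref{th:improper} is proved in Section~\ref{sec:improper}, and Section~\ref{sec:examples} contains two examples.

\section{Preliminaries}
\label{sec:pre}

\subsection{Complete Bernstein functions}

A \emph{complete Bernstein function} (CBF) is a function of the form
\begin{equation}
\label{eq:cbf}
 f(z) = c z + \int_{[0, \infty)} \frac{z}{z + u} \, \sigma(du) , \qquad z \in \C \setminus (-\infty, 0] ,
\end{equation}
where $c \ge 0$ and $\sigma$ is a positive measure with $\int (1 + u)^{-1} \sigma(du) < \infty$. Here $\sigma(\{0\}) = f(0^+)$. By~\eqref{eq:cbf}, our function $\psi$ is concave and strictly increasing on $(0, \infty)$.

\begin{proposition}[see Theorems~6.2 and~6.10 and Corollary~6.3 in~\cite{ssv}]
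\label{prop:cbf}
\mbox{}
\begin{enumerate}
\item[(a)] A holomorphic function $f$ on $\C \setminus (-\infty, 0]$ is a CBF if and only if $f \ge 0$ on $(0, \infty)$ and $\im f(z) \ge 0$ for $\im z > 0$.
\item[(b)] In~\eqref{eq:cbf}, $\sigma(ds)$ is the vague limit on $(0, \infty)$ of $(\pi s)^{-1} \im f(-s + i \eps) \, ds$ as $\eps \to 0^+$.
\item[(c)] If $f$ is a non-zero CBF, then there is a measurable $\eta : (0, \infty) \to [0, 1]$ such that for $a > 0$ and $z \in \C \setminus (-\infty, 0]$,
\[
 \log \frac{f(z)}{f(a)} = \int_0^\infty \expr{\frac{1}{a + r} - \frac{1}{z + r}} \eta(r) \, dr .
\]
\end{enumerate}
\end{proposition}

\subsection{Poisson integrals}

For $\xi > 0$, let $\mu_\xi(d\zeta) = \frac{2}{\pi} \, \xi (\xi^2 + \zeta^2)^{-1} d\zeta$, a probability measure on $(0, \infty)$. The integral of an even function with respect to $\mu_\xi$ is the value at $i \xi$ of its Poisson integral in the upper half-plane. In particular, for $u, \lambda > 0$,
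\begin{equation}
\label{eq:poisson}
 \int \frac{u}{\zeta^2 + u^2} \, \mu_\xi(d\zeta) = \frac{1}{\xi + u} \, , \qquad \int \log |\zeta^2 - \lambda^2| \, \mu_\xi(d\zeta) = \log(\lambda^2 + \xi^2) .
\end{equation}
In this notation, $\log H_\lambda(\xi) = \frac{1}{2} \int \log h_\lambda(\zeta^2) \, \mu_\xi(d\zeta)$.

\section{Properties of $F_\lambda(x)$}
\label{sec:flambda}

The first lemma is known, see~\cite{ksv, k:half}. The use of the exponential representation for this purpose goes back to Rogers~\cite{rogers}; see also~\cite{k:rogers}.

\begin{lemma}
\label{lem:h}
For every $\lambda > 0$, $H_\lambda$ extends to a CBF, and $|H_\lambda(i \lambda)| = 1$.
\end{lemma}

\begin{proof}
If $c$ and $\sigma$ represent $\psi$ as in~\eqref{eq:cbf}, then
\[
 \frac{\psi(z) - \psi(\lambda^2)}{z - \lambda^2} = c + \int_{(0, \infty)} \frac{u}{(\lambda^2 + u) (z + u)} \, \sigma(du) .
\]
This function is positive on $(0, \infty)$, and either it is constant, or its imaginary part has the sign of $-\im z$. By Proposition~\ref{prop:cbf}(a), $h_\lambda$ is a CBF. Part~(c) of that proposition, with $a = \lambda^2$ and $r = u^2$, gives
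\[
 \frac{1}{2} \log h_\lambda(\zeta^2) = \int_0^\infty \expr{\frac{u}{\lambda^2 + u^2} - \frac{u}{\zeta^2 + u^2}} \eta_\lambda(u^2) \, du , \qquad 0 \le \eta_\lambda \le 1 .
\]
The integral of the modulus of the integrand is at most $|\log(\zeta / \lambda)|$, which is $\mu_\xi$-integrable. Hence, by Fubini's theorem and~\eqref{eq:poisson},
\begin{equation}
\label{eq:logh}
 \log H_\lambda(\xi) = \int_0^\infty \expr{\frac{u}{\lambda^2 + u^2} - \frac{1}{\xi + u}} \eta_\lambda(u^2) \, du .
\end{equation}
The right-hand side is holomorphic in $\xi \in \C \setminus (-\infty, 0]$. For $\im \xi > 0$, its imaginary part lies between $0$ and $\int_0^\infty \im \xi \, |\xi + u|^{-2} du \le \pi$, so $H_\lambda$ is a CBF. For $\xi = i \lambda$, the integrand is purely imaginary.
\end{proof}

In the next lemma, the first bound and the decomposition~\eqref{eq:f} are due to~\cite{k:half}. The second bound is the key to our argument.

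\begin{lemma}
\label{lem:f}
For every $\lambda > 0$ there is a continuous function $F_\lambda$ which satisfies~\eqref{eq:lf} and
\begin{equation}
\label{eq:bounds}
 |F_\lambda(x)| \le 2 , \qquad |F_\lambda(x)| \le (1 + \lambda^2) \, e^x \laplace F_\lambda(1) , \qquad x > 0 .
\end{equation}
\end{lemma}

\begin{proof}
Now let $c$ and $\sigma$ represent $H_\lambda$ as in~\eqref{eq:cbf}. Then $H_\lambda(\xi) / \xi$ is the Laplace transform of the positive measure $W(dy) = c \, \delta_0(dy) + \laplace \sigma(y) \, dy$ on $[0, \infty)$. Therefore the convolution
\[
 F_\lambda(x) = \lambda \int_{[0, x]} \cos(\lambda (x - y)) \, W(dy)
\]
satisfies~\eqref{eq:lf}. It is continuous, as $W$ has no atoms in $(0, \infty)$, and
\[
 |F_\lambda(x)| \le \lambda W([0, x]) \le \lambda e^x \laplace W(1) = \lambda e^x H_\lambda(1) = (1 + \lambda^2) \, e^x \laplace F_\lambda(1) .
\]
For the other bound, we integrate the identity
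\[
 \lambda \int_0^x \cos(\lambda (x - y)) e^{-u y} dy = \im \expr{\frac{i \lambda}{i \lambda + u} \, (e^{i \lambda x} - e^{-u x})}
\]
with respect to $\sigma(du)$, and add $c \lambda \cos(\lambda x)$. The result is
\begin{equation}
\label{eq:f}
 F_\lambda(x) = \im \bigl(H_\lambda(i \lambda) e^{i \lambda x}\bigr) - G_\lambda(x) , \qquad G_\lambda(x) = \int_{[0, \infty)} \frac{\lambda u}{\lambda^2 + u^2} \, e^{-u x} \sigma(du) .
\end{equation}
Since $0 \le G_\lambda(x) \le \im H_\lambda(i \lambda)$ and $|H_\lambda(i \lambda)| = 1$, we have $|F_\lambda(x)| \le 2$.
\end{proof}

The Post--Widder inversion formula, applied to~\eqref{eq:lf}, shows that $F_\lambda(x)$ is measurable in $\lambda$. Being continuous in $x$, it is jointly measurable.

\section{First passage times}
\label{sec:fpt}

From now on we write
\[
 w(\lambda) = \frac{2}{\pi} \sqrt{\frac{\psi'(\lambda^2)}{\psi(\lambda^2)}} \, .
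\]
The following lemma is Corollary~4.2 in~\cite{kmr:sup}. We use Stieltjes inversion as in that paper, but justify the passage to the boundary by Jensen's inequality, so that no continuity of boundary values has to be checked. Formula~\eqref{eq:density} below is an instance of the known expression for the density of a Markov--Krein transform, see~\cite{cr, ff}.

\begin{lemma}
\label{lem:laplace}
For $t \ge 0$ and $\xi > 0$,
\begin{equation}
\label{eq:laplace}
 \int_0^\infty e^{-\xi x} \pr(\tau_x > t) \, dx = \int_0^\infty w(\lambda) e^{-t \Psi(\lambda)} \laplace F_\lambda(\xi) \, d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi > 0$. The right-hand side of~\eqref{eq:bd} is $\ph(z) / (\xi z)$, where
\[
 \ph(z) = \exp\expr{-\frac{1}{2} \int \log\expr{1 + \frac{\Psi(\zeta)}{z}} \mu_\xi(d\zeta)} .
\]
Since $0 < \Psi(\zeta) \le \psi(1) (1 + \zeta^2)$, this function is holomorphic in $\C \setminus (-\infty, 0]$. When $\im z > 0$, we have $\Arg(1 + \Psi(\zeta) / z) \in (-\pi, 0)$, and so $\Arg \ph(z) \in (0, \pi/2)$. Thus $\ph$ is a CBF. Moreover, $\ph \le 1$ on $(0, \infty)$, and $\ph(0^+) = 0$ by monotone convergence. Hence~\eqref{eq:cbf} takes the form $\ph(z) / z = \int_{(0, \infty)} (z + s)^{-1} \sigma(ds)$.

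To find $\sigma$, let $z = -s + i \eps$ with $s > 0$, and let $\eps$ decrease to $0$. By bounded convergence, $\Arg \ph(z)$ tends to $\frac{\pi}{2} \mu_\xi(\{\Psi > s\})$. By monotone convergence, $|\ph(z)| / \sqrt{|z|}$ increases to
\[
 U(s) = \exp\expr{-\frac{1}{2} \int \log |\Psi(\zeta) - s| \, \mu_\xi(d\zeta)} .
\]
Jensen's inequality gives $U(s) \le \int |\Psi(\zeta) - s|^{-1/2} \mu_\xi(d\zeta)$, so $U$ is locally integrable by Fubini's theorem. Proposition~\ref{prop:cbf}(b) and dominated convergence now yield
\begin{equation}
\label{eq:density}
 \sigma(ds) = \frac{U(s)}{\pi \sqrt{s}} \, \sin\expr{\frac{\pi}{2} \, \mu_\xi(\{\Psi > s\})} ds .
\end{equation}
The sine vanishes if $s \ge \sup \Psi$. Otherwise $s = \Psi(\lambda)$ for a unique $\lambda > 0$, and the sine equals $\sin(\arctan(\xi / \lambda)) = \xi / \sqrt{\lambda^2 + \xi^2}$. In this case $|\Psi(\zeta) - s| = \psi'(\lambda^2) |\zeta^2 - \lambda^2| / h_\lambda(\zeta^2)$, so by~\eqref{eq:poisson},
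\[
 U(s) = \frac{H_\lambda(\xi)}{\sqrt{\psi'(\lambda^2) (\lambda^2 + \xi^2)}} \, .
\]
As $ds = 2 \lambda \psi'(\lambda^2) d\lambda$, the right-hand side of~\eqref{eq:density} becomes $\xi w(\lambda) \laplace F_\lambda(\xi) d\lambda$. Therefore,
\[
 \frac{\ph(z)}{\xi z} = \int_0^\infty \frac{w(\lambda) \laplace F_\lambda(\xi)}{z + \Psi(\lambda)} \, d\lambda , \qquad z > 0 .
\]
In view of~\eqref{eq:bd}, this says that the two sides of~\eqref{eq:laplace} have the same Laplace transform in $t$. Both are right-continuous in $t \ge 0$ by monotone convergence, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fpt}]
Let $m(\lambda) = 2 \laplace F_\lambda(1)$ for $\lambda \le 1$, and $m(\lambda) = 2$ for $\lambda > 1$. By~\eqref{eq:bounds}, and by~\eqref{eq:laplace} with $\xi = 1$ and $t = 0$,
\begin{equation}
\label{eq:majorant}
 |F_\lambda(x)| \le e^x m(\lambda) , \qquad \int_0^1 w(\lambda) m(\lambda) \, d\lambda \le 2 .
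\end{equation}
Together with~\eqref{eq:a2}, this shows that $w m e^{-t_0 \Psi}$ is integrable over $(0, \infty)$. Hence, for $t \ge t_0$, the integral
\[
 p(t, x) = \int_0^\infty w(\lambda) e^{-t \Psi(\lambda)} F_\lambda(x) \, d\lambda
\]
converges absolutely and is continuous in $x$, and for $\xi > 1$ its Laplace transform in $x$ can be computed by Fubini's theorem. By~\eqref{eq:laplace}, this transform is that of $\pr(\tau_x > t)$, so $p(t, x) = \pr(\tau_x > t)$ for almost all $x > 0$. One side is continuous in $x$ and the other is monotone, so equality holds for all $x > 0$. This is~\eqref{eq:fpt} for $n = 0$.

For $t > t_0$ we have $\Psi^n e^{-t \Psi} \le n! \, (t - t_0)^{-n} e^{-t_0 \Psi}$. The same majorant therefore allows us to differentiate $p(t, x)$ in $t$ under the integral sign any number of times.
\end{proof}

\section{Removing the growth condition}
\label{sec:improper}

Without~\eqref{eq:a2}, we use the oscillation of $F_\lambda(x)$ in $\lambda$. Formulae~\eqref{eq:logh} and~\eqref{eq:f} give $F_\lambda(x) = \sin(\lambda x + \thet_\lambda) - G_\lambda(x)$, where
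\[
 \thet_\lambda = \lambda k(\lambda) , \qquad k(\lambda) = \int_0^\infty \frac{\eta_\lambda(u^2)}{\lambda^2 + u^2} \, du \in \Bigl[0, \frac{\pi}{2 \lambda}\Bigr] .
\]

\begin{lemma}
\label{lem:tail}
There is an absolute constant $C$ such that for $n \ge 0$, $t, x > 0$ and $0 < A < B < \infty$,
\[
 \left| \int_A^B w(\lambda) (\Psi(\lambda))^n e^{-t \Psi(\lambda)} F_\lambda(x) \, d\lambda \right| \le \frac{C \, n!}{t^n A x} \, .
\]
\end{lemma}

\begin{proof}
We first show that $k$ is non-increasing. Let $z = -r + i \eps$ with $r, \eps > 0$. By Proposition~\ref{prop:cbf}(c), $\Arg h_\lambda(z)$ is the Poisson integral of $\pi \eta_\lambda$, so it tends to $\pi \eta_\lambda(r)$ as $\eps \to 0^+$ for almost all $r$. On the other hand,
\[
 \Arg h_\lambda(z) = \Arg(z - \lambda^2) - \Arg(\psi(z) - \psi(\lambda^2)) .
\]
Here $\Arg(z - \lambda^2)$ tends to $\pi$ for every $\lambda$, while $\Arg(\psi(z) - \psi(\lambda^2))$ increases with $\lambda$, because $\im \psi(z) > 0$. Thus $\eta_{\lambda_1} \ge \eta_{\lambda_2}$ almost everywhere if $\lambda_1 < \lambda_2$, and so $k(\lambda_1) \ge k(\lambda_2)$.

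By summation over dyadic intervals, it is enough to consider $B \le 2 A$. Let $\|g\|$ be the sum of the supremum of $|g|$ and the total variation of $g$ on $[A, 2 A]$; this norm is submultiplicative. Since $k$ is monotone, $\|k\| \le \pi / A$. Hence $\|\thet\| \le 3 \pi$ and $\|e^{i \thet}\| \le 1 + 3 \pi$. By concavity of $\psi$, $w$ is decreasing and $w(\lambda) \le 1 / \lambda$, so $\|w\| \le 2 / A$. The function $v = \Psi^n e^{-t \Psi}$ is unimodal and bounded by $n! / t^n$, so $\|v\| \le 3 \, n! / t^n$. Integration by parts gives
\[
 \left| \int_A^B w(\lambda) v(\lambda) e^{i \thet_\lambda} e^{i \lambda x} d\lambda \right| \le \frac{2 \|w v e^{i \thet}\|}{x} \le \frac{12 (1 + 3 \pi) \, n!}{t^n A x} \, .
\]
Finally, \eqref{eq:f} and $u e^{-u x} \le 1 / x$ imply that $G_\lambda(x) \le \re H_\lambda(i \lambda) / (\lambda x) \le 1 / (\lambda x)$. The contribution of $G_\lambda$ is therefore at most $n! / (t^n A x)$.
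\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:improper}]
For $R > 1$, let $p_R(t, x) = \int_0^R w(\lambda) e^{-t \Psi(\lambda)} F_\lambda(x) d\lambda$. By~\eqref{eq:majorant}, $p_R$ is continuous, and its derivatives in $t$, as well as its Laplace transform in $x$ for $\xi > 1$, can be taken under the integral sign. By Lemma~\ref{lem:tail}, as $R \to \infty$, $p_R$ and all its $t$-derivatives converge locally uniformly in $t, x > 0$. The limit $p$ is thus continuous, and $(-1)^n \partial_t^n p(t, x)$ is the improper integral in~\eqref{eq:fpt}.

It remains to identify $p$. Let $A = \max(1, 1/x)$. Using~\eqref{eq:majorant} for $\lambda \le 1$, the bound $w(\lambda) |F_\lambda(x)| \le 2 / \lambda$ for $1 < \lambda \le A$, and Lemma~\ref{lem:tail} for $\lambda > A$, we get
\[
 |p_R(t, x)| \le 2 e^x + 2 |\log x| + C .
\]
By dominated convergence, for $\xi > 1$ the Laplace transform of $p(t, \cdot)$ is the right-hand side of~\eqref{eq:laplace}. As in the proof of Theorem~\ref{th:fpt}, it follows that $p(t, x) = \pr(\tau_x > t)$ for all $x > 0$.
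\end{proof}

\section{Examples}
\label{sec:examples}

Both processes below are singled out in Section~7 of~\cite{kmr:fpt} as falling outside its hypotheses.

\subsection{Laplace distributed jumps}

Let $\psi(\xi) = \xi / (1 + \xi)$, so that $X_t$ jumps at unit rate, with jump density $e^{-|x|} / 2$. The supremum in~\eqref{eq:a1} equals $2$, but~\eqref{eq:a2} holds for every $t_0 > 0$. Here $h_\lambda(z) = (1 + z) / (1 + \lambda^2)$ and $H_\lambda(\xi) = (1 + \xi) / \sqrt{1 + \lambda^2}$, and Theorem~\ref{th:fpt} gives
\[
 \pr(\tau_x > t) = \frac{2}{\pi} \int_0^\infty \frac{\sin(\lambda x) + \lambda \cos(\lambda x)}{\lambda (1 + \lambda^2)} \, \exp\expr{-\frac{t \lambda^2}{1 + \lambda^2}} d\lambda , \qquad t, x > 0 .
\]
At $t = 0$ the right-hand side equals $1$, and its $t$-derivative equals $-e^{-x} / 2$, in agreement with the rate of jumps larger than $x$.

\subsection{An iterated logarithm}

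Let $\psi$ be the threefold composition of $\log(1 + \xi)$. Then~\eqref{eq:a2} fails for every $t_0$. By Theorem~\ref{th:improper}, $\pr(\tau_x > t)$ is nevertheless smooth in $t > 0$, and all its derivatives are given by~\eqref{eq:fpt}, with an improper integral.

\end{document}
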